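\documentclass[12pt,twoside,reqno]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hhh}{\mathtt{h}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\uuu}{\mathtt{u}}
\newcommand{\vvv}{\mathtt{v}}
\newcommand{\www}{\mathtt{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\roo}{\varrho}
\newcommand{\ys}{\overline{s}}
\newcommand{\as}{\underline{s}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
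\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Hausdorff content and separation]{Hausdorff content and separation on controlled Moran constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  K\"aenm\"aki and Vilppolainen proved that a tractable controlled Moran
  construction satisfies the ball condition if and only if its limit set
  has positive Hausdorff measure at the zero of the topological pressure.
  We give a short proof of this theorem, in which one inequality for the
  Hausdorff content takes the place of ergodic theory and density theorems.
  We also recover the equivalence with the strong open set condition for
  semiconformal iterated function systems.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{self-similar set} is a nonempty compact set $E \subset \R^d$ which
is the union of its images under finitely many contractive similitudes
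$\fii_i$. The contraction ratios suggest a value $t$ for the dimension of
$E$, namely the zero of the topological pressure. Whether the Hausdorff
measure $\HH^t(E)$ is positive depends on how much the images overlap.
Moran \cite{Moran1946} and Hutchinson \cite{Hutchinson1981} obtained
positivity from the \emph{open set condition}, which asks for a nonempty
open set $V$ whose images $\fii_i(V)$ are disjoint subsets of $V$.

The converse is due to Schief \cite{Schief1994}, who built on work of
Bandt and Graf \cite{BandtGraf1992} and showed that $V$ can even be taken
to meet $E$. His proof is simplified in \cite[\S 9.6]{BishopPeres2017};
see \cite{Okamura2026} for a recent adaptation. Peres, Rams, Simon, and
Solomyak \cite{PRSS2001} extended the result to conformal mappings, and
other proofs in that setting are given in \cite{LauRaoYe2001,Ye2002}.
K\"aenm\"aki and Vilppolainen \cite[Theorem 3.9 and Corollary 3.10]{KV2008}
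found a version with no mappings at all: for a tractable controlled Moran
construction, $\HH^t(E)>0$ is equivalent to a separation property called
the ball condition, and also to the Ahlfors regularity of $\HH^t|_E$.

The difficult part of their theorem is to bound the number of pieces of
size $r$ that can gather near one point when $\HH^t(E)>0$. In
\cite{KV2008}, an invariant measure is built with Banach limits and shown
to be ergodic. Almost every point then visits copies of a given cluster of
pieces at infinitely many scales, and a density theorem turns this into an
upper bound for $\HH^t(E)$. The extension to doubling metric spaces by
Rajala and Vilppolainen \cite[Proposition 3.9]{RV2011} is a reduction to
this Euclidean result.

The purpose of this note is to prove the theorem with none of these tools.
We give each cylinder an additive weight comparable to the $t$th power of
the diameter of its piece, and let $\lambda$ be the supremum of the ratio
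of Hausdorff content to weight over all cylinders. Suppose that $N$ pieces
of size $r$ form a cluster. In any cylinder, we cover the copy of the
cluster by a single set and estimate the remaining pieces by means of
$\lambda$. This gives
\begin{equation*}
  \lambda \le c_1r^t + \lambda(1-c_2Nr^t),
\end{equation*}
that is, $\lambda N \le c_1/c_2$. Since $\HH^t(E)>0$ forces $\lambda>0$,
the number $N$ is bounded.

The idea that overlaps are incompatible with an almost optimal covering
goes back to Bandt and Graf \cite{BandtGraf1992}. Hausdorff content is
also used to prove regularity in \cite{FarkasFraser2015} and
\cite[\S 7]{BKY2021}. The closest argument we know is that of Angelevska,
K\"aenm\"aki, and Troscheit \cite[Theorem 2.1]{AKT2020}, who obtain a
cheap covering from many bi-Lipschitz copies of a ball of large measure.
These works rely on mappings which carry coverings from one scale to
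another, and a tractable construction need not have such mappings. Taking
the supremum over all cylinders removes the need for them, and this is our
main contribution. The other steps are standard or adapted from the
sources indicated, and we prove them as well.

Section \ref{sec:measure} provides the weights. The main theorem, Corollary
\ref{thm:main}, is proved in Section \ref{sec:tractable}. The next two
sections are not needed for it. They give short proofs of its companions
for semiconformal constructions and iterated function systems,
\cite[Theorem 4.7 and Corollary 5.8]{KV2008}. We close with an example on
the role of tractability.

\section{Semiconformal measure} \label{sec:measure}

Fix a finite alphabet $I$ with $\#I \ge 2$. We write $I^*$ for the set of
nonempty finite words, $\varnothing$ for the empty word, and $I^\infty$
for the compact space of infinite words. A word $\iii \in I^*$ has length
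$|\iii|$, and deleting its last letter leaves $\iii^-$. The
\emph{cylinder} $[\iii]$ consists of the infinite words with prefix
$\iii$, and $\iii \bot \jjj$ means that $[\iii] \cap [\jjj] = \emptyset$.

Let $s_\iii$, $\iii \in I^*$, be positive numbers for which there are
$D \ge 1$ and $k \in \N$ such that
\begin{equation} \label{eq:mult}
  D^{-1}s_\iii s_\jjj \le s_{\iii\jjj} \le Ds_\iii s_\jjj
  \quad\text{for all } \iii,\jjj \in I^*,
  \qquad \max_{\iii \in I^k} s_\iii < D^{-1}.
\end{equation}
The \emph{topological pressure}
\begin{equation*}
  P(u) = \lim_{n \to \infty} \tfrac1n \log \sum_{\iii \in I^n} s_\iii^u,
  \qquad u \ge 0,
\end{equation*}
exists by subadditivity. Cutting words into letters, and into blocks of
length $k$, we find $0<b<\roo<1$ such that
$b^{|\iii|} \le s_\iii \le \roo^{|\iii|}$ for all long words $\iii$. The
difference quotients of $P$ therefore lie between $\log b$ and
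$\log\roo$. As $P(0)=\log\#I>0$, the pressure has exactly one zero. From
now on, $t>0$ denotes this zero and $c=D^{2t}$.

A measure with the property \eqref{eq:mu} below is called semiconformal in
\cite{KV2008}, up to normalization. We do not ask it to be invariant or
ergodic, so the usual weak limit will do.

\begin{lemma} \label{thm:measure}
  For all $\iii \in I^*$ and $n \in \N$,
  \begin{equation} \label{eq:sums}
    c^{-1}s_\iii^t \le \sum_{\jjj \in I^n} s_{\iii\jjj}^t \le cs_\iii^t.
  \end{equation}
  Moreover, there is a Borel measure $\mu$ on $I^\infty$ with
  $\mu(I^\infty) \le c$ and
  \begin{equation} \label{eq:mu}
    c^{-1}s_\iii^t \le \mu([\iii]) \le cs_\iii^t
    \quad\text{for all } \iii \in I^*.
  \end{equation}
\end{lemma}

\begin{proof}
  The sums $S_n=\sum_{\jjj \in I^n} s_\jjj^t$ satisfy
  $(D^{-t}S_n)^l \le S_{ln} \le (D^tS_n)^l$ by \eqref{eq:mult}. Since
  $P(t)=0$, taking $l$th roots and letting $l \to \infty$ gives
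  $D^{-t} \le S_n \le D^t$. Together with \eqref{eq:mult}, this yields
  \eqref{eq:sums}. Fix $\omega \in I^\infty$ and let $\mu$ be a weak
  accumulation point of the measures
  $\sum_{\jjj \in I^n} s_\jjj^t\delta_{\jjj\omega}$, whose masses are at
  most $D^t$. Cylinders are both open and closed, so \eqref{eq:mu} follows
  from \eqref{eq:sums}.
\end{proof}

\section{Tractable Moran construction} \label{sec:tractable}

All the notions defined in this section are those of \cite[\S 3]{KV2008}.
A \emph{controlled Moran construction (CMC)} is a family of compact sets
$X_\iii \subset \R^d$, $\iii \in I^*$, such that
$X_{\iii\jjj} \subset X_\iii$ for all $\iii,\jjj \in I^*$ and the numbers
$s_\iii=\diam(X_\iii)$ are positive and satisfy \eqref{eq:mult}. For
$\omega \in I^\infty$, let $\pi(\omega)$ be the only point common to the
sets $X_\iii$ with $\omega \in [\iii]$. The mapping $\pi$ is continuous,
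and $E=\pi(I^\infty)$ is the \emph{limit set}. We put
$E_\iii=\pi([\iii]) \subset X_\iii$. To give a meaning to $s_{\iii^-}$ when
$|\iii|=1$, we fix any compact set $X_\varnothing$ containing all the
pieces and write $s_\varnothing$ for its diameter.

Let $B(x,r)$ denote the open ball. For $x \in E$ and $r>0$, set
\begin{align*}
  Z(r) &= \{\iii \in I^* : s_\iii \le r < s_{\iii^-}\}, \\
  Z(x,r) &= \{\iii \in Z(r) : X_\iii \cap B(x,r) \ne \emptyset\}.
\end{align*}
These sets are empty if $r \ge s_\varnothing$. If $r<s_\varnothing$, then
the cylinders $[\iii]$, $\iii \in Z(r)$, form a finite partition of
$I^\infty$. With $a=\min_{i \in I}s_i/\max\{D,s_\varnothing\} \le 1$, we
have $s_\iii \ge as_{\iii^-}$ for every $\iii \in I^*$, and hence
\begin{equation} \label{eq:size}
  ar < s_\iii \le r \quad\text{for all } \iii \in Z(r).
\end{equation}

The CMC has the \emph{finite clustering property} if
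$\limsup_{r \downarrow 0}\#Z(x,r)$ is a bounded function of $x \in E$. It
satisfies the \emph{ball condition} if there is $0<\delta<1$ such that,
for every $x \in E$ and all $r$ below a positive threshold depending on
$x$, one can pick points $x_\iii$ in the convex hulls $\conv(X_\iii)$,
$\iii \in Z(x,r)$, so that the balls $B(x_\iii,\delta r)$ are pairwise
disjoint. The \emph{uniform} versions of the two properties require,
respectively, that $\#Z(x,r)$ is bounded over all $x \in E$ and $r>0$, and
that the points can be picked for all $x \in E$ and $r>0$.

We first dispose of the easy implications. The arguments are the familiar
ones: a comparison of volumes, a greedy choice, and the mass distribution
principle. Compare \cite[Theorems 3.5 and 3.7]{KV2008} and
\cite[\S 3]{RV2011}.

\begin{lemma} \label{thm:ball}
  The ball condition implies the finite clustering property. The uniform
  finite clustering property implies the uniform ball condition.
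\end{lemma}

\begin{proof}
  The disjoint balls $B(x_\iii,\delta r)$ lie in $B(x,3r)$, so there are
  at most $(3/\delta)^d$ of them. This proves the first claim.

  Suppose that $\#Z(x,r) \le M \in \N$ for all $x$ and $r$. By
  \eqref{eq:size}, each $\conv(X_\iii)$ with $\iii \in Z(x,r)$ contains a
  segment of length $ar$, and hence $M$ candidates for $x_\iii$ at mutual
  distances at least $ar/M$. Pick the points one at a time. Each of the at
  most $M-1$ earlier points is closer than $ar/(2M)$ to at most one
  candidate, so some candidate is at distance at least $ar/(2M)$ from all
  of them. Thus $\delta=a/(4M)$ works.
\end{proof}

Let $m=\mu \circ \pi^{-1}$, regarded as a Borel regular outer measure. If
$x \in E$ and $r<s_\varnothing$, then the cylinders $[\iii]$,
$\iii \in Z(x,r)$, cover $\pi^{-1}(B(x,r))$. Therefore
\begin{equation} \label{eq:mball}
  m(B(x,r)) \le c\,\#Z(x,r)\,r^t.
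\end{equation}

\begin{proposition} \label{thm:regular}
  If a CMC has the finite clustering property, then there is $K \ge 1$
  such that $\HH^t(E \cap B(x,r)) \ge K^{-1}r^t$ for all $x \in E$ and
  $0<r<s_\varnothing$. If the property is uniform, then $K$ can be chosen
  so that also $\HH^t(E \cap B(x,r)) \le Kr^t$.
\end{proposition}

\begin{proof}
  Let $M=\sup_{y \in E}\limsup_{\rho \downarrow 0}\#Z(y,\rho)$ and
  $F \subset E$. For $n>1/s_\varnothing$, let $F_n$ be the set of
  $y \in F$ with $\#Z(y,\rho) \le M$ for all $\rho<1/n$. A set $U$ of
  diameter less than $1/n$ which contains a point $y \in F_n$ lies in
  $B(y,\rho)$ for every $\rho>\diam(U)$, so $m(U) \le cM\diam(U)^t$ by
  \eqref{eq:mball}. Summing over coverings gives $m(F_n) \le cM\HH^t(F)$.
  The sets $F_n$ increase to $F$, and thus $m(F) \le cM\HH^t(F)$. Now take
  $F=E \cap B(x,r)$ and choose $\iii \in Z(r/2)$ with $x \in E_\iii$. Then
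  $E_\iii \subset F$, so $m(F) \ge \mu([\iii]) \ge c^{-1}(ar/2)^t$. This
  is the lower bound.

  Covering $E_\iii$ by the sets $X_{\iii\jjj}$, $\jjj \in I^n$, and using
  \eqref{eq:sums}, we get $\HH^t(E_\iii) \le cs_\iii^t$ for every
  $\iii \in I^*$. Hence $\HH^t(E \cap B(x,r)) \le c\,\#Z(x,r)\,r^t$, which
  gives the upper bound.
\end{proof}

We turn to the converse. A CMC is \emph{tractable} if there is $C \ge 1$
such that, for all $r>0$, $\hhh \in I^*$, and $\iii,\jjj \in Z(r)$,
\begin{equation} \label{eq:tractable}
  \dist(X_\iii,X_\jjj) \le r \quad\Longrightarrow\quad
  \dist(X_{\hhh\iii},X_{\hhh\jjj}) \le Cs_\hhh r.
\end{equation}
The \emph{Hausdorff content} $\HH^t_\infty(A)$ is the infimum of
$\sum_n\diam(U_n)^t$ over all countable coverings $\{U_n\}$ of $A$. It is
subadditive and at most $\diam(A)^t$. If it vanishes, then so does
$\HH^t(A)$, because a covering with a small sum consists of small sets.

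\begin{theorem} \label{thm:key}
  For a tractable CMC there is a constant $K$ such that
  \begin{equation*}
    \HH^t_\infty(E)\,\#Z(x,r) \le K
  \end{equation*}
  for all $x \in E$ and $r>0$. In particular, $\HH^t(E)>0$ implies the
  uniform finite clustering property.
\end{theorem}

\begin{proof}
  Define
  \begin{equation*}
    \lambda = \sup_{\hhh \in I^*}
    \frac{\HH^t_\infty(E_\hhh)}{\mu([\hhh])}.
  \end{equation*}
  Then $\lambda \le c$ by \eqref{eq:mu}, and
  $\HH^t_\infty(E) \le \sum_{i \in I}\lambda\mu([i]) \le c\lambda$. Fix
  $x \in E$ and $0<r<s_\varnothing$, write $N=\#Z(x,r)$, and choose
  $\iii \in Z(r)$ with $x \in X_\iii$.

  Let $\hhh \in I^*$ and $A=\bigcup_{\jjj \in Z(x,r)}X_{\hhh\jjj}$. By
  \eqref{eq:tractable}, each set in this union is within distance
  $Cs_\hhh r$ of $X_{\hhh\iii}$. All these sets have diameter at most
  $Ds_\hhh r$, so $\diam(A) \le (2C+3D)s_\hhh r$. Using \eqref{eq:mult},
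  \eqref{eq:mu}, and \eqref{eq:size}, we obtain
  \begin{equation*}
    \diam(A)^t \le c_1r^t\mu([\hhh]), \qquad
    \mu([\hhh\jjj]) \ge c_2r^t\mu([\hhh]) \quad\text{for } \jjj \in Z(r),
  \end{equation*}
  where $c_1=c(2C+3D)^t$ and $c_2=c^{-2}(a/D)^t$. The cylinders
  $[\hhh\jjj]$, $\jjj \in Z(r)$, partition $[\hhh]$. Hence
  \begin{align*}
    \HH^t_\infty(E_\hhh)
    &\le \diam(A)^t + \sum_{\jjj \in Z(r) \setminus Z(x,r)}
      \HH^t_\infty(E_{\hhh\jjj}) \\
    &\le \diam(A)^t + \lambda\biggl(\mu([\hhh]) -
      \sum_{\jjj \in Z(x,r)}\mu([\hhh\jjj])\biggr) \\
    &\le \bigl(c_1r^t + \lambda - \lambda c_2Nr^t\bigr)\mu([\hhh]).
  \end{align*}
  Dividing by $\mu([\hhh])$ and taking the supremum over $\hhh$ gives
  $\lambda \le \lambda + (c_1-\lambda c_2N)r^t$. Thus
  $\lambda N \le c_1/c_2$, and the claim holds with $K=cc_1/c_2$.
\end{proof}

We can now collect the implications into the main theorem of \cite{KV2008}.

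\begin{corollary} \label{thm:main}
  Let $E$ be the limit set of a tractable CMC and let $P(t)=0$. Each of
  the following statements implies all the others:
  \begin{enumerate}
  \item The ball condition holds.
  \item The uniform ball condition holds.
  \item The finite clustering property holds.
  \item The uniform finite clustering property holds.
  \item $\HH^t(E)>0$.
  \item There are $r_0>0$ and $K \ge 1$ with
    $K^{-1}r^t \le \HH^t(E \cap B(x,r)) \le Kr^t$ for all $x \in E$ and
    $0<r<r_0$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Lemma \ref{thm:ball} gives (1)$\Rightarrow$(3) and (4)$\Rightarrow$(2),
  Proposition \ref{thm:regular} gives (3)$\Rightarrow$(5) and
  (4)$\Rightarrow$(6), and Theorem \ref{thm:key} gives
  (5)$\Rightarrow$(4). The implications (2)$\Rightarrow$(1) and
  (6)$\Rightarrow$(5) are trivial.
\end{proof}

\begin{remark}
  The geometry of $\R^d$ was used only in Lemma \ref{thm:ball}. The
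  statements (3)--(6) are therefore equivalent for a tractable CMC in any
  metric space. In particular, the doubling assumption in
  \cite[Proposition 3.9]{RV2011} can be dropped.
\end{remark}

\section{Semiconformal Moran construction} \label{sec:semiconformal}

Following \cite[(4.2)]{KV2008}, we call a CMC \emph{semiconformal} if there
is $C \ge 1$ such that
\begin{equation} \label{eq:semi}
  C^{-1}s_\kkk\dist(X_\iii,X_\jjj) \le \dist(X_{\kkk\iii},X_{\kkk\jjj})
  \le Cs_\kkk\dist(X_\iii,X_\jjj)
\end{equation}
for all $\kkk,\iii,\jjj \in I^*$. Such a CMC is tractable. With $L=CD$, it
satisfies
\begin{equation} \label{eq:relative}
  L^{-1}\frac{\dist(X_\iii,X_\jjj)}{s_\iii} \le
  \frac{\dist(X_{\kkk\iii},X_{\kkk\jjj})}{s_{\kkk\iii}} \le
  L\frac{\dist(X_\iii,X_\jjj)}{s_\iii},
\end{equation}
and this is trivially true for $\kkk=\varnothing$ as well.

The next result is \cite[Theorem 4.7]{KV2008}. Its proof rests on Schief's
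idea \cite{Schief1994} of choosing a word with as many neighbors as
possible; see also \cite{LauRaoYe2001,PRSS2001}. We count suffixes instead
of neighbors. In this way we need neither the auxiliary mappings of
\cite[\S 4]{KV2008} nor the fact that overlaps have measure zero.

\begin{theorem} \label{thm:schief}
  For a semiconformal CMC with the finite clustering property, there exist
  $\hhh \in I^*$ and $\delta>0$ such that
  $\dist(X_{\iii\hhh},X_{\jjj\hhh}) > \delta(s_\iii+s_\jjj)$ for all
  $\iii \bot \jjj$.
\end{theorem}

\begin{proof}
  Call $\www \in I^*$ \emph{crowded} if some $\jjj \in I^*$ with a
  different first letter satisfies $s_\jjj \le s_\www$ and
  $\dist(X_\www,X_\jjj) \le s_\www$. Let $n(\vvv)$ be the number of crowded
  suffixes of $\vvv \in I^*$, the word itself being counted as a suffix.
  We claim that $n(\vvv)$ is bounded.

  By Corollary \ref{thm:main}, \eqref{eq:mball}, and the finiteness of
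  $m$, there is $K$ with $m(B(x,r)) \le Kr^t$ for all $x \in E$ and $r>0$.
  Fix $\vvv \in I^*$ and $x \in E_\vvv$. Suppose that $\vvv=\kkk\www$,
  where $\kkk$ may be empty and $\www$ is crowded because of $\jjj$. Then
  $s_{\kkk\jjj} \le D^2s_\vvv$ by \eqref{eq:mult}, and
  $\dist(X_\vvv,X_{\kkk\jjj}) \le Ls_\vvv$ by \eqref{eq:relative}. Choose
  $\uuu \in Z(s_\vvv/2)$ such that $[\uuu]$ meets $[\kkk\jjj]$. Then
  $X_\uuu$ meets $X_{\kkk\jjj}$, so $X_\uuu \subset B(x,Rs_\vvv)$ with
  $R=2+L+D^2$. Since $s_\uuu<s_\vvv$, the word $\uuu$ is not a prefix of
  $\kkk$. It therefore begins with $\kkk$ followed by the first letter of
  $\jjj$, and $\kkk$ is the longest common prefix of $\uuu$ and $\vvv$.
  Thus different crowded suffixes give different words
  $\uuu \in Z(s_\vvv/2)$, and
  \begin{equation*}
    n(\vvv)\,c^{-1}(as_\vvv/2)^t \le m(B(x,Rs_\vvv)) \le K(Rs_\vvv)^t.
  \end{equation*}
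  This proves the claim.

  Choose $\hhh$ with $n(\hhh)$ maximal. Then no word $\iii\hhh$ with
  $\iii \in I^*$ is crowded, since otherwise $n(\iii\hhh)>n(\hhh)$. Given
  $\iii \bot \jjj$, write $\iii=\kkk\iii'$ and $\jjj=\kkk\jjj'$, where
  $\iii',\jjj' \in I^*$ have different first letters. As neither
  $\iii'\hhh$ nor $\jjj'\hhh$ is crowded, we have
  $\dist(X_{\iii'\hhh},X_{\jjj'\hhh}) >
  \max\{s_{\iii'\hhh},s_{\jjj'\hhh}\}$. Now \eqref{eq:relative} and
  \eqref{eq:mult} give
  \begin{equation*}
    \dist(X_{\iii\hhh},X_{\jjj\hhh}) >
    L^{-1}\max\{s_{\iii\hhh},s_{\jjj\hhh}\} \ge
    (2LD)^{-1}s_\hhh(s_\iii+s_\jjj). \qedhere
  \end{equation*}
\end{proof}

\section{Semiconformal iterated function system} \label{sec:IFS}

Let $\Omega \subset \R^d$ be open, let $\fii_i \colon \Omega \to \Omega$,
$i \in I$, be injective contractions, and let $E \subset \Omega$ be a
nonempty compact set with $E=\bigcup_{i \in I}\fii_i(E)$. Write
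$\fii_\iii=\fii_{i_1} \circ \cdots \circ \fii_{i_n}$ for
$\iii=(i_1,\ldots,i_n)$. This \emph{iterated function system (IFS)} is
\emph{semiconformal} if $\diam(E)>0$ and there are numbers
$0<\as_\iii \le \ys_\iii<1$, with $\ys_\iii/\as_\iii$ bounded, such that
\begin{equation*}
  \as_\iii|y-z| \le |\fii_\iii(y)-\fii_\iii(z)| \le \ys_\iii|y-z|
\end{equation*}
for all $\iii \in I^*$ and $y,z \in \Omega$.

Fix a compact set $X_\varnothing$ with
$E \subset X_\varnothing \subset \Omega$ which every $\fii_i$ maps into
itself, for instance $E$, and put $X_\iii=\fii_\iii(X_\varnothing)$. The
diameter $s_\iii$ lies between $\as_\iii s_\varnothing$ and
$\ys_\iii s_\varnothing$. Hence there is $C \ge 1$ such that
\begin{equation} \label{eq:bilip}
  C^{-1}s_\iii|y-z| \le |\fii_\iii(y)-\fii_\iii(z)| \le Cs_\iii|y-z|
\end{equation}
for all $\iii \in I^*$ and $y,z \in \Omega$. This and contractivity give
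\eqref{eq:mult} with $D=C$, as well as \eqref{eq:semi}. So the sets
$X_\iii$ form a semiconformal CMC with limit set $E$, and $t$ does not
depend on the choice of $X_\varnothing$. The ball condition for the IFS
refers to this CMC.

As in \cite[\S 5]{KV2008}, the \emph{open set condition} means that there
is a nonempty open set $U \subset \Omega$ with
$\fii_\iii(U) \cap \fii_\jjj(U)=\emptyset$ for all $\iii \bot \jjj$, and
the condition is \emph{strong} if $U$ can be chosen to meet $E$. This
agrees with the formulation in the introduction: one direction is
immediate, and for the other one takes
$V=\bigcup_{\iii \in I^*}\fii_\iii(U)$, which is open by invariance of
domain.

\begin{corollary} \label{thm:osc}
  For a semiconformal IFS, the ball condition, the open set condition, the
  strong open set condition, and the inequality $\HH^t(E)>0$ are all
  equivalent.
\end{corollary}

\begin{proof}
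  By Corollary \ref{thm:main}, both the ball condition and $\HH^t(E)>0$
  are equivalent to the finite clustering property. Assume this property,
  and take $\hhh$ and $\delta$ from Theorem \ref{thm:schief}. Choose
  $x \in E_\hhh$ and $0<\eps \le \delta/C$ with
  $U=B(x,\eps) \subset \Omega$. Then $\fii_\iii(x) \in X_{\iii\hhh}$, and
  $\fii_\iii(U) \subset B(\fii_\iii(x),\delta s_\iii)$ by
  \eqref{eq:bilip}. These balls are disjoint for $\iii \bot \jjj$, so the
  strong open set condition holds.

  Conversely, assume the open set condition. We may take $U$ to be a ball.
  By \eqref{eq:size} and \eqref{eq:bilip}, the disjoint Borel sets
  $\fii_\iii(U)$, $\iii \in Z(x,r)$, have $\HH^d$-measure at least
  $(ar/C)^d\HH^d(U)$ and lie in the ball with center $x$ and radius
  $(1+C\diam(U \cup X_\varnothing))r$. Comparing volumes bounds $\#Z(x,r)$
  independently of $x$ and $r$.
\end{proof}

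\section{Example}

The proof of Theorem \ref{thm:key} uses tractability to find a copy of one
cluster inside every cylinder. Without it, a cluster can stay confined to
a part of the construction which the Hausdorff measure does not see.

\begin{example}
  Let $I=\{0,1\}$ and $X_\varnothing=[0,3]$. If $\iii$ begins with $0$,
  let $X_\iii$ be the corresponding interval in the construction of the
  middle-thirds Cantor set. If $\iii$ begins with $1$, let
  $X_\iii=[2,2+3^{-|\iii|}]$. This is a CMC with $s_\iii=3^{-|\iii|}$ and
  $t=\log 2/\log 3$. Its limit set consists of the left half of the Cantor
  set and the point $2$, so $\HH^t(E)>0$. However,
  $\#Z(2,3^{-n}) \ge 2^{n-1}$ for all $n \in \N$. Thus tractability cannot
  be omitted from Theorem \ref{thm:key} or Corollary \ref{thm:main}.
\end{example}

\end{document}
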